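\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\bX}{\mathbf X}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\demph}[1]{\textbf{#1}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Comparing Trimble's $n$-groupoids with homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng proved that Trimble's $n$-categories are the algebras for a contractible globular operad, and so are weak $n$-categories. We study the converse question for groupoids: is a Trimble $n$-groupoid determined by its underlying homotopy type? We first show that, for every $n$, composition along $0$-cells can be made strict. We then show that Trimble $n$-groupoids model homotopy $n$-types for $n\leq4$. For pointed $n$-groupoids this bound is exact, as the comparison fails for every $n\geq5$. Without base points it fails for every $n\geq10$. The failures are detected by homotopy operations that come from non-monotone reparametrisations of the interval.
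\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Trimble \cite{tri,lei} defined weak $n$-categories by iterated enrichment, with composition at each level parametrised by the operad $E$ of endpoint-preserving maps $[0,1]\to[0,k]$. The definition was designed to give each space $X$ a fundamental $n$-groupoid $\Pi_nX$. Cheng \cite{che} proved that these $n$-categories, like those of any iterative operadic theory, are the algebras for a contractible globular operad $Q^{(n)}$. They are therefore weak $n$-categories in the sense of Batanin \cite{bat}. Other proofs were given in \cite{bcw,web}, and the theory was extended to infinite dimension in \cite{cl}.

Contractibility says that a Trimble $n$-category has all the structure that a weak $n$-category should have. It leaves open whether it has more. Our aim is to find out when the comparison can be improved to an equivalence, in the case for which the definition was made. A Trimble $n$-groupoid $A$ has an underlying homotopy type $UA$, and $U\Pi_nX$ is the $n$-type of $X$. We ask whether $A$ can be recovered from $UA$. This is the homotopy hypothesis for $Q^{(n)}$, a subject proposed for study at the end of \cite{che}. We prove the following.

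\begin{enumerate}
\item For $n\leq4$, every Trimble $n$-groupoid $A$ is joined to a fundamental $n$-groupoid by a natural span of equivalences $A\leftarrow A'\to\Pi_nX$. Hence $U$ is an equivalence of homotopy theories, with or without base points.
\item For every $n\geq5$ there is an $A$ with no such span, and $U$ is not an equivalence of pointed homotopy theories.
\item For every $n\geq10$ there is an $A$ that is not joined to a fundamental $n$-groupoid by any zigzag of equivalences.
\end{enumerate}

Earlier results of this kind concern other theories. Cisinski \cite{cis} embedded the homotopy category of spaces faithfully in that of Batanin's $\omega$-groupoids. Henry and Lanari \cite{hl} proved the homotopy hypothesis for Grothendieck $3$-groupoids, and a proof for Grothendieck $\infty$-groupoids is given in the preprint \cite{oai}. Grothendieck's theories are freely generated, whereas Trimble's imposes equations in all dimensions, so these results do not apply here and we do not use them. It is known that equations can cause homotopy types to be lost \cite{sim}, and that strict interchange need not do so in low dimensions \cite{cc1}. Trimble's theory reaches every homotopy type, and its equations turn out to have the opposite effect: they create extra invariants.

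In Section~\ref{one} we recall the definition and construct $U$. In Section~\ref{two} we show that the outermost of Trimble's operads can be replaced by the terminal operad, for all $n$ and without assuming invertibility. The idea is that of Moore paths. We give each cell a length, which may vary across the cell and may vanish where the cell is an identity.

In Section~\ref{three} we prove (1). We replace the top two dimensions of a $4$-groupoid by simplicial sets and deloop twice, using bar resolutions as in \cite{may}. The main step is to find the homotopy type of a free structure, a many-object relative of the additivity theorem of \cite{fv}. For this we adapt the unit-speed paths of Raussen \cite{rau} and the tame paths and cube chains of Ziemia\'nski \cite{zie}.

In Section~\ref{four} we construct the extra invariants. The Eckmann--Hilton argument lets two cells commute when one takes place before the other; see \cite{cc2} for its three-dimensional form. Since elements of $E$ may run backwards, there are many other ways for two cells never to be active at the same time. They are indexed by a winding number, and in a space the resulting operations depend linearly on it. Trimble's axioms do not force this. In Section~\ref{five} we prove (2) and (3) using groups of unitriangular matrices, in a way suggested by their use for Massey products \cite{dwy}.

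\subsection*{Remarks on base points}

In a model category with all objects fibrant, a zigzag of equivalences can be replaced by a span. So (2) rules out, for all $n\geq5$, a homotopy hypothesis based on such a model structure. It does not settle the question for arbitrary zigzags, since its proof uses an operation attached to a chosen object. The proof of (3) needs an invariant that can be moved from one object to another, and this accounts for the higher dimension. We leave open the unpointed question for $5\leq n\leq9$. We also do not prove an analogue of (1) for $n$-categories with non-invertible cells.

\section{Trimble's theory and the comparison functor}\label{one}

We first fix notation for the operations in a Trimble $n$-category. We then construct its underlying $(\infty,n)$-category.

\subsection{Trimble's definition}

Spaces are compactly generated, $I=[0,1]$, and $X(x,y)$ is the space of paths from $x$ to $y$. Let $E(k)$ be the convex space of maps $p\colon I\to[0,k]$ with $p(0)=0$ and $p(1)=k$, and put $M=E(1)$. The \demph{components} of $p$ are
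\[p_i=\min(1,\max(0,p-i+1))\in M.\]
For $\alpha,\alpha'\in M$ write $\alpha\prec\alpha'$ if $\alpha'(t)>0$ implies $\alpha(t)=1$. An element of $E(k)$ is then the same as a chain $p_1\prec\dots\prec p_k$. The operadic composite of $p$ with $q^1,\dots,q^k$ has components $q^i_j\circ p_i$.

\begin{definition}
Let $\cV$ have finite products and let $\Pi\colon\cat{Top}\to\cV$ preserve them. A \demph{$(\cV,\Pi E)$-category} $A$ has a set of objects, hom-objects $A(x,y)\in\cV$, and maps
\[\Pi E(k)\times A(x_0,x_1)\times\dots\times A(x_{k-1},x_k)\lra A(x_0,x_k)\qquad(k\geq0)\]
compatible with the unit and composition of $E$. These and their strict functors form a category $\cV^+$. We define $\Pi^+\colon\cat{Top}\to\cV^+$ by letting $\Pi^+X$ have the points of $X$ as objects and hom-objects $\Pi(X(x,y))$.

Iterating from $(\cat{Set},\pi_0)$ gives $(\cV_n,\Pi_n)$, and the objects of $\cV_n$ are the \demph{Trimble $n$-categories}. Iterating from $(\cat{sSet},\Sing)$ gives a simplicial version $(\cW_n,\Pi^s_n)$.
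\end{definition}

A product-preserving functor $f\colon\cV\to\cV'$ with a natural map $\Pi'\to f\Pi$ induces data of the same kind at the next stage, by acting on homs. We use this without comment. We call $A\in\cV_n$ \demph{$0$-strict} if its outermost operad acts through the terminal operad, so that $A$ is a category enriched in $\cV_{n-1}$.

\begin{theorem}[Cheng \cite{che}]
The category $\cV_n$ is the category of algebras for a contractible globular operad $Q^{(n)}$ on $n$-globular sets.
\end{theorem}

In particular, limits and directed unions in $\cV_n$ are computed on cells. We call composition along $(j-1)$-cells composition in \demph{direction $j$}. For $m$-cells it is parametrised by an $(m-j)$-cell $p$ of $\Pi_{n-j}E(k)$, represented by a function of variables $t_{j+1},\dots,t_m\in I$. We write it as $p(c_1,\dots,c_k)$, or as $c\cdot_jp$ when $k=1$. In a space, $c\cdot_jp$ is $c$ with its $j$th coordinate reparametrised by $p$. As $E(0)$ is a point there are canonical identities, and $p(1,\dots,c,\dots,1)=c\cdot_jp_i$ when $c$ is in the $i$th place. For parameters $p^1,\dots,p^l$ in direction $i$ and $\beta$ in direction $j>i$, the parametrised interchange law of \cite{che} reads
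\[\beta\big(p^1(c_{1\bullet}),\dots,p^l(c_{l\bullet})\big)=\beta(p^1,\dots,p^l)\big(\beta(c_{\bullet1}),\dots,\beta(c_{\bullet k})\big).\]
For an object $x$ we write $\Omega^d_xA\in\cV_{n-d}$ for the endomorphisms of the identity $(d-1)$-cell on $x$.

\subsection{The comparison functor}

\begin{proposition}\label{U}
There are product-preserving functors $U$ from $\cV_n$ and from $\cW_n$ to the $\infty$-category of $(\infty,n)$-categories, the evident ones for $n=0$, with the following properties.
\begin{enumerate}
\item Every object of $UA$ is equivalent to an object of $A$, and $(UA)(x,y)\simeq U(A(x,y))$, naturally and compatibly with composition.
\item There is a natural map $X\to U\Pi_nX$, which is the $n$-truncation of $X$, and a natural equivalence $X\simeq U\Pi^s_nX$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$, and treat $\cV_n$; the other case is the same. Let $\Omega_\pi$ be the dendroidal category of planar rooted trees. Walde \cite{wal} proves that the functor $\Omega_\pi\to\Delta$, sending a tree with $k$ leaves to $[k]$, is an $\infty$-categorical localisation at the maps that preserve root and leaves. Given $A$, define a presheaf on $\Omega_\pi$ by
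\begin{equation}\label{dend}
T\longmapsto\coprod_{x_0,\dots,x_k}U\Big(\prod_{v}\Pi_{n-1}E(|v|)\times\prod_iA(x_{i-1},x_i)\Big),
\end{equation}
where $v$ runs over the vertices of $T$ and $|v|$ is its arity. A map $T'\to T$ acts by composing labels. Each vertex of $T'$ receives the composite of the corresponding subtree, and each leaf of $T'$ the composite of everything above the corresponding edge.

By induction $U\Pi_{n-1}E(k)$ is contractible. So the presheaf inverts the maps preserving root and leaves, and descends to a simplicial $(\infty,n-1)$-category. This is discrete in degree $0$ and satisfies the Segal condition. Let $UA$ be its completion \cite{gh}. Property (1) holds, and it implies that $U$ preserves finite products.

By (1) and induction, $U\Pi_n$ takes values in $\infty$-groupoids, inverts weak equivalences and preserves the point. Its effect on maps out of the point is a natural map $X\to U\Pi_nX$, bijective on components. On path spaces this gives a natural map from $X(x,y)$ to its $(n-1)$-truncation. The functor $X(x,y)$ of bipointed spaces is corepresented by $(I,0,1)$, whose path space is contractible. By the Yoneda lemma our map is the canonical one, which proves (2).
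\end{proof}

A strict functor is an \demph{equivalence} if $U$ inverts it, and $A$ is a \demph{groupoid} if $UA$ is an $\infty$-groupoid. By (1) these are the usual inductive notions: an equivalence is essentially surjective and an equivalence on homs, and a groupoid has all cells weakly invertible. By a \demph{homotopy theory} we mean the $\infty$-categorical localisation at the equivalences. Note that the two ends of a \demph{homotopy} $\Pi_nI\times A\to A'$ become equivalent under $U$.

\section{Strict composition along $0$-cells}\label{two}

In this section we replace a Trimble $n$-category $A$, where $n\geq1$, by a $0$-strict one. All operations written in this section are in direction $1$.

\subsection{Thin cells}

Put $R=[0,\infty)$. Throughout, $0<\delta<\epsilon\leq1/5$, and $\kappa_\epsilon\colon\mathbb R\to[\epsilon,1-\epsilon]$ is the nearest point map.

\begin{definition}
A cell $(c,\ell)$ of $A(x,y)\times\Pi_{n-1}R$ is \demph{$\epsilon$-thin} if $c\cdot\mu(\ell)=c$ for every continuous $\mu\colon R\to M$ such that $\kappa_\epsilon\circ\mu(r)=\kappa_\epsilon$ for all $r\geq\epsilon$. It is \demph{thin} if it is $\epsilon$-thin for some $\epsilon$. We call $\ell$ its \demph{length}.
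\end{definition}

Informally, $c$ has blank margins, and is entirely blank wherever $\ell$ is small. The $\epsilon$-thin cells form a joint equaliser of strict functors, and it grows as $\epsilon$ decreases. So the thin cells form a subobject $A^\flat(x,y)\in\cV_{n-1}$. The next lemma says that parameters can be changed freely over the blank regions.

\begin{lemma}\label{local}
Let $(c_1,\ell_1),\dots,(c_k,\ell_k)$ be composable $\epsilon$-thin cells. Let $p,p'$ be parameters such that, for each $i$, we have $\kappa_\delta p_i=\kappa_\delta p'_i$ wherever $\ell_i\geq\delta$. Then $p(c_1,\dots,c_k)=p'(c_1,\dots,c_k)$.
\end{lemma}

\begin{proof}
Since $\kappa_\delta p_i$ is a monotone function of the value of $p$, the hypothesis holds for any two pointwise convex combinations of $p$ and $p'$. So we may assume $|p-p'|<1/20$.

Choose $\mu^-,\mu^+$ as in the definition of $\epsilon$-thinness, with every $\mu^\pm(r)$ constant on $[0,\delta]$ and on $[1-\delta,1]$. For $r\leq\delta$ we require $\mu^-(r)$ to be locally constant off $[0.2,0.3]$, and $\mu^+(r)$ off $[0.7,0.8]$; between $r=\delta$ and $r=\epsilon$ we interpolate linearly. Let $\varphi\colon\mathbb R\to I$ be continuous of period $1$, equal to $0$ on $[0.1,0.4]$ and to $1$ on $[0.6,0.9]$. Put $p''=(1-\varphi(p))p+\varphi(p)p'$. Then
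\[\mu^-(\ell_i)\circ p_i=\mu^-(\ell_i)\circ p''_i,\qquad\mu^+(\ell_i)\circ p''_i=\mu^+(\ell_i)\circ p'_i.\]
Where $\ell_i\geq\delta$, this holds because $\mu^\pm(\ell_i)$ factors through $\kappa_\delta$. Elsewhere it holds because a non-degenerate segment from $p$ to $p''$ misses $\mathbb Z+[0.2,0.3]$, and one from $p''$ to $p'$ misses $\mathbb Z+[0.7,0.8]$. Since $c_i=c_i\cdot\mu^\pm(\ell_i)$, the operad laws give $p(c_\bullet)=p''(c_\bullet)=p'(c_\bullet)$.
\end{proof}

\subsection{Moore composition}

Let $\tilde R$ be the space of maps $q\colon I\to\mathbb R$ with $0=q(0)\leq q\leq q(1)$. Given lengths $\ell_1,\dots,\ell_k$, put $L_i=\ell_1+\dots+\ell_i$ and $L=L_k$. Let $q$ be a cell of $\Pi_{n-1}\tilde R$ with $q(1)=L$. We say that a parameter $p$ \demph{$\delta$-follows} $q$ if
\[\kappa_\delta p_i=\kappa_\delta\big((q-L_{i-1})/\ell_i\big)\quad\text{wherever }\ell_i\geq\delta.\]
This condition becomes stronger as $\delta$ decreases.

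Such a $p$ can be chosen as a continuous function of $(\ell_\bullet,q)$. First take $q(t)=Lt$. Near a given point of $R^k$, consider the indices $i$ with $\ell_i>0$ at that point. The conditions for these prescribe $p$ on disjoint closed subintervals of $(0,1)$, and we interpolate linearly; the other conditions are vacuous nearby. The conditions are convex, so a partition of unity gives a continuous solution $h_\delta\colon R^k\to E(k)$. For general $q$ take $h_\delta(\ell_\bullet)\circ\tilde q$, where
\[\tilde q(t)=\frac{q(t)+\eta t}{L+\eta},\qquad\eta=\max(0,\delta-L).\]

For thin cells $(c_i,\ell_i)$ define $\langle c_1,\dots,c_k;q\rangle=p(c_1,\dots,c_k)$, where $p$ $\delta$-follows $q$ and $\delta$ is small. By Lemma~\ref{local} the choices do not matter. The \demph{product} of the cells is $(\langle c_1,\dots,c_k;t\mapsto Lt\rangle,L)$.

\begin{lemma}\label{blocks}
Products of thin cells are thin. If $c_1,\dots,c_k$ are divided into consecutive blocks, possibly empty, with products $d_1,\dots,d_r$, then
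\[\langle d_1,\dots,d_r;q\rangle=\langle c_1,\dots,c_k;q\rangle.\]
\end{lemma}

\begin{proof}
Let the $j$th block have total length $\Lambda_j$, and let $p^j$ $\delta$-follow $t\mapsto\Lambda_jt$. Choose $\delta'\leq\delta$ with $\delta'L\leq\delta^2$; this is possible as $L$ is bounded on a cell. Wherever a cell of the block has length at least $\delta$, the composite of $\kappa_\delta$ with its component of $p^j$ factors through $\kappa_{\delta'}$. Hence, if $p$ $\delta'$-follows $q$ for the lengths $\Lambda_j$, the operadic composite of $p$ with the $p^j$ $\delta$-follows $q$ for the lengths $\ell_i$.

Apply this to a single block, with $q(t)=Lt$ and $p=\mu(L)$ for $\mu$ as in the definition of $\delta'$-thinness. Lemma~\ref{local} then shows that the product is $\delta'$-thin. The general case now gives the formula.
\end{proof}

On $\epsilon$-thin cells the product is a composite of strict functors. By Lemma~\ref{blocks} it is associative, with units $(1_x,0)$. So we have a $0$-strict $n$-category $A^\flat$, functorial in $A$.

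\begin{theorem}\label{moore}
For every $n\geq1$ and $A\in\cV_n$ there is a natural span of equivalences
\[A\lla A^\natural\lra A^\flat,\]
both the identity on objects. Every pullback of the second map is an equivalence. If $A$ is $0$-strict, then forgetting lengths is a strict functor $A^\flat\to A$ and an equivalence.
\end{theorem}

\begin{proof}
The space $\tilde R$ is an $E$-algebra under $p(q_1,\dots,q_k)=\sum q_i\circ p_i$, and $q\mapsto q(1)$ is a map of $E$-algebras $\tilde R\to R$. Regard $\Pi_{n-1}\tilde R$ and $\Pi_{n-1}R$ as one-object $n$-categories, and put
\[A^\natural=A^\flat\times_{\Pi_{n-1}R}\Pi_{n-1}\tilde R.\]
A lift to $\tilde R$ of the boundary of a disc $\ell$ in $R$ extends over the disc: extend it as a real function with the required endpoints, and truncate to $[0,\ell]$. So every cell of $\Pi_{n-1}R$ lifts with prescribed boundary, uniquely in the top dimension. This property is stable under pullback and makes a functor an equivalence.

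Define $A^\natural\to A$ by $(c,q)\mapsto\langle c;q\rangle=c\cdot\tilde q$. The operadic composite of $p$ with the $\tilde q_i$ $\delta$-follows $\sum q_i\circ p_i$. So this is a strict functor by Lemma~\ref{blocks}.

On homs, its composite with the section $\ell\mapsto(t\mapsto\ell t)$ is the map $\pi\colon A^\flat(x,y)\to A(x,y)$ that forgets lengths. It remains to show that $\pi$ is an equivalence. Put
\begin{equation}\label{nu}
\nu(t)=\min(1,\max(0,3t-1)),
\end{equation}
and $\nu_s=(1-s)\mathrm{id}+s\nu$. The functor $c\mapsto(c\cdot\nu,1)$ lands in $A^\flat(x,y)$. It is inverse to $\pi$ up to the homotopies
\[(s,c)\mapsto c\cdot\nu_s,\qquad(s,c,\ell)\mapsto(c\cdot\nu_s,(1-s)\ell+s).\]
The second of these takes $\epsilon$-thin cells to $\delta$-thin cells. This follows from Lemma~\ref{local}, since $\kappa_\delta\nu_s$ factors through $\kappa_\delta$, and $\ell\geq\delta$ implies $(1-s)\ell+s\geq\delta$. Finally, if $A$ is $0$-strict then $\pi$ preserves products.
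\end{proof}

\section{Comparison in dimensions at most four}\label{three}

We first prove the comparison for groupoids in $\cW_2$. We then transfer it to $\cV_4$ by means of the nerve of a bigroupoid.

\subsection{Completions}

For $D\in\cW_1$ write $BD$ for the classifying space of $UD$. It is the colimit of (\ref{dend}). Hence $B\diag D_\bullet\simeq\colim BD_\bullet$ for a simplicial object $D_\bullet$ with constant set of objects.

\begin{definition}
A functor $D\to\Pi^s_1X$ is a \demph{completion} if the induced map $BD\to X$ is an equivalence.
\end{definition}

If $D$ is a groupoid, a completion is an equivalence. We call a simplicial space \demph{good} if its degeneracies are closed cofibrations; its realisation is then its homotopy colimit.

\begin{lemma}\label{real}
Let $D_\bullet\to\Pi^s_1X_\bullet$ be a simplicial diagram of completions, where $D_\bullet$ has a constant set of objects and $X_\bullet$ is good. Then the induced functor $\diag D_\bullet\to\Pi^s_1|X_\bullet|$ is a completion.
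\end{lemma}

\begin{proof}
The objects meet every component of every $X_m$, so $\pi_0X_m$ is independent of $m$. Let $D'_m$ have these objects and homs $\Sing X_m(u,v)$. Then $BD_m\simeq BD'_m$, and so $B\diag D_\bullet\simeq B\diag D'_\bullet$. Realisation preserves homotopy pullbacks over a degreewise connected base \cite[Theorem B.4]{bf}. Applying this to path spaces in each component shows that $\diag D'_\bullet\to\Pi^s_1|X_\bullet|$ is an equivalence.
\end{proof}

Our basic completions come from precubical sets. Let $\fC(\square^r)$ be the simplicial category whose objects are the vertices of $I^r$, and whose homs are the singular complexes of the spaces of monotone paths of unit speed for the $\ell^1$-metric. Composition is concatenation. Extend $\fC$ to all precubical sets $K$ by colimits. Each simplex of a hom of $\fC(K)$ has an integer length $k$. Define $H(K)\in\cW_1$ by
\[H(K)(u,v)=\coprod_k\fC(K)(u,v)_{\text{length }k}\times\Sing E(k).\]
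Composing a path $[0,k]\to|K|$ with an element of $E(k)$ gives a natural functor $H(K)\to\Pi^s_1|K|$.

\begin{lemma}\label{cubes}
The functor $H(K)\to\Pi^s_1|K|$ is a completion.
\end{lemma}

\begin{proof}
The projection $H(K)\to\fC(K)$ is an equivalence. The non-empty path spaces defining $\fC(\square^r)$ are convex, so it is equivalent to the poset $\{0<1\}^r$, and the lemma holds for cubes.

Cut each family of paths at all the vertices through which the whole family passes. This identifies $\fC(\partial\square^r)$, for $r\geq1$, with a subcategory of $\fC(\square^r)$. It has the same homs, except that from the bottom vertex to the top it has only the families passing through some other vertex. The inclusion is therefore obtained by freely enlarging one hom, and is a cofibration of simplicial categories \cite{ber}. So $B\fC(K)$, like $|K|$, takes attachments of cubes to homotopy pushouts. Both preserve coproducts and increasing unions, and induction on skeleta completes the proof.
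\end{proof}

\subsection{Free structures}

Fix a directed graph $\Gamma$, with free category $\Gamma^*$. Consider categories enriched in $\cW_1$ whose category of $0$- and $1$-cells is $\Gamma^*$. Each has an underlying \demph{collection}, consisting of a simplicial set $C(w,w')$ for each parallel pair of words. This forgetful functor $\Phi$ has a left adjoint $F$.

Let $\KK(C)$ be the topological category freely generated under $\Gamma^*$ by families of paths from $w$ to $w'$, parametrised by $|C(w,w')|$. Applying $\Pi^s_1$ to its homs, we have a map $FC\to\Pi^s_1\KK(C)$, which is universal among maps to structures obtained in this way. So $\KK(C)$ is functorial in maps $FC\to FC'$.

If $C$ is discrete, then $\KK(C)(x,y)$ is the realisation of a precubical set $K$. Its $r$-cubes are the strings $w_0a_1w_1\cdots a_rw_r$ from $x$ to $y$, with $w_i$ words and $a_i$ in $C$. Its face maps replace an $a_i$ by its source or target. In general, $\KK(C)$ is the realisation of $m\mapsto\KK(C_m)$, and $FC$ is the diagonal of $m\mapsto F(C_m)$.

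\begin{proposition}\label{free}
Each functor $FC(x,y)\to\Pi^s_1(\KK(C)(x,y))$ is a completion.
\end{proposition}

\begin{proof}
By Lemma~\ref{real} we may take $C$ discrete. Write $F=FC(x,y)$ and $H=H(K)$. An $m$-simplex of a hom of $F$ is a term built from generators and identities, using horizontal composition $*$ and vertical operations $\beta\colon\Delta^m\to E(k)$. The relations are the operad laws, the associativity and unit laws for $*$, and interchange:
\[\beta(c_1*c'_1,\dots,c_k*c'_k)=\beta(c_1,\dots,c_k)*\beta(c'_1,\dots,c'_k).\]
We suppress the dependence on $\Delta^m$. Parameters can be pulled back along any continuous map of simplices, so families in $F$ and $H$ may be subdivided and continuously deformed.

A cube $e=w_0a_1\cdots a_rw_r$ and a tuple $\gamma=(\alpha_i)\in M^r$ give a term
\[e[\gamma]=1_{w_0}*\alpha_1(a_1)*\dots*\alpha_r(a_r)*1_{w_r}.\]
Rescale a simplex of $H$ so that each of its cubes is crossed in unit time. It then consists of cubes $e_1,\dots,e_l$, paths $\gamma_1,\dots,\gamma_l$ and $\beta\in E(l)$, and we send it to $\beta(e_1[\gamma_1],\dots,e_l[\gamma_l])$. By interchange this defines a functor $H\to F$ over $\Pi^s_1|K|$. By Lemma~\ref{cubes} it suffices to show that it is a weak equivalence on homs.

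\medskip
\emph{Step 1: making parameters monotone.} Put
\[\bar\beta(t)=\max_{u\leq t}\beta(u),\qquad\beta^s(t)=\max\big(\beta(t),\bar\beta(\min(t,s))\big).\]
Then $\beta^0=\beta$ and $\beta^1=\bar\beta$. For endpoint-preserving maps between intervals we have
\[(g\circ\beta)^s=g^{\bar\beta(s)}\circ\beta^s.\]
Indeed, both sides equal $\bar g\bar\beta(t)$ for $t\leq s$, and $\max(g\beta(t),\bar g\bar\beta(s))$ for $t\geq s$. Define $c^s$ for terms by fixing generators and identities, and setting
\[(c*c')^s=c^s*c'^s,\qquad\beta(c_1,\dots,c_k)^s=\beta^s\big(c_1^{\bar\beta_1(s)},\dots,c_k^{\bar\beta_k(s)}\big).\]
This respects the operad laws by the formula above, and it visibly respects the other relations. So it is a deformation retraction of each hom of $F$ onto the part $F^\uparrow$ represented by terms with monotone parameters. Taking $s=1$ also shows that equal monotone terms are related through monotone terms. The monotone part $H^\uparrow$ is equivalent to $H$ by convexity. We are left with the map $H^\uparrow\to F^\uparrow$.

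\medskip
\emph{Step 2: shapes and profiles.} Call the occurrences of generators in a term its \emph{leaves}. The \emph{shape} of a term is obtained by deleting the leafless arguments of vertical operations, which are identities, then deleting unary operations and forgetting parameters. A \emph{profile} for a shape assigns a monotone $\alpha_i\in M$ to each leaf, so that $\alpha_i\prec\alpha_j$ whenever $i$ lies in an earlier argument than $j$ of some vertical operation. A monotone term has a profile, found by composing components along each branch. The relations preserve it.

We claim that for each shape $T$ and profile $\gamma$ there is a monotone term with that shape and profile, and that its value $T[\gamma]\in F$ is unique. We use induction on $T$. Unary operations distribute over $*$, so only a vertical root needs attention. Let its arguments be $T_j$, and let $\beta_j$ be the average of the $\alpha_i$ over the leaves of $T_j$. Each such $\alpha_i$ factors uniquely as $\alpha'_i\circ\beta_j$. The $\alpha'_i$ are uniformly Lipschitz, and hence vary continuously in families. They form a profile $\gamma'_j$ for $T_j$, and $\beta(T_1[\gamma'_1],\dots,T_k[\gamma'_k])$ is a term as required. In any other such term, the $j$th argument has profile $\gamma'_j\circ u_j$, where $u_j$ is the average of that profile. By induction this argument equals $u_j(T_j[\gamma'_j])$, and the operad laws give uniqueness.

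If two shapes differ by one use of a relation, and $\gamma$ is a profile for both, they have the same value at $\gamma$. To see this, realise one side by a term with profile $\gamma$ and apply the relation; for interchange start from the left side, and for the operad law from the nested side. It follows that we may deform an element of $F^\uparrow$ by any rule that deforms each $\alpha_i$ separately and preserves $\prec$. The result is independent of the term representing the element.

\medskip
\emph{Step 3: reducing to chains of cubes.} The simplices of $H^\uparrow$ are the vertical chains of cubes equipped with a profile, modulo refinement of chains. Take a family in $F^\uparrow$ indexed by a finite simplicial complex, with a lift to $H^\uparrow$ on a subcomplex. We show that the lift extends after subdivision and a homotopy of pairs.

For each leaf put $m_i=\int_0^1(1-\alpha_i)$. This is the mean of the probability measure with distribution function $\alpha_i$, so $0<\alpha_i(m_i)<1$. By compactness there is $\delta>0$ with $0<\alpha_i<1$ on $[m_i-\delta,m_i+\delta]$ throughout the family. Let $k\geq1$ bound the number of leaves, and put $\eta=\delta/4k$. Let $\rho_i\in M$ rise linearly from $0$ to $1$ on $[m_i-\eta,m_i+\eta]$. The linear homotopy from $\alpha_i$ to $\rho_i$ is stationary wherever $\alpha_i$ is $0$ or $1$, so it preserves $\prec$. It therefore deforms the family together with the given lift.

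Subdivide so that each $m_i$ varies by less than $\eta$ on each simplex. On a simplex, take the finest ordered partition of the leaves such that $\rho_i\prec\rho_j$ throughout the simplex whenever $i$ is in an earlier block than $j$. Within a block, consecutive values $m_i$ differ by less than $4\eta$, so all of them lie within $\delta$ of each other. Hence no two leaves of a block satisfy $\alpha_i\prec\alpha_j$, and no two are separated by a vertical operation of the shape $T$.

Each block thus determines a cube $e_j$, by replacing the leaves of earlier blocks by their targets and those of later blocks by their sources. These cubes are unchanged by the relations, so they depend only on the original element. Moreover $T[\rho]$ is the value at $\rho$ of the chain $e_1,\dots,e_l$. This follows by induction on $T$ from Step 2, using interchange at a horizontal root and the operad laws at a vertical one.

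We have lifted the deformed family on each simplex. On a face the partition is refined, so the lifts agree in $H^\uparrow$. On the subcomplex our chain refines the given chain, so our lift extends the given one.
\end{proof}

\subsection{Delooping}

\begin{proposition}\label{deloop}
Let $D\in\cW_2$ be a groupoid that is a category enriched in $\cW_1$. There is a span of equivalences $D\leftarrow Z\to\Pi^s_2X$ in $\cW_2$, functorial in $D$, whose first map is bijective on objects.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph of $0$- and $1$-cells of $D$. Let $D_\Gamma$ have the words in $\Gamma$ as $1$-cells, with the higher cells of their composites in $D$. The bar resolution $(F\Phi)^{\bullet+1}D_\Gamma$ has an extra degeneracy on collections, so its diagonal $D'$ maps to $D$ by an equivalence.

Applying $\KK$ gives a simplicial topological category. Its homs are good, since the degeneracies come from injections of collections. Let $Y$ be its realisation. By Proposition~\ref{free} and Lemma~\ref{real}, the map $D'\to\Pi^s_1Y$ is a completion on each hom. As $D'$ is a groupoid, this map is an equivalence, and $\pi_0Y$ is a groupoid.

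Now let $T$ be the free $(\cat{Top},E)$-category monad on topological graphs with the objects of $Y$. For such a graph $G$, form $X(G)$ by attaching $G(x,y)\times I$ to the set of objects, for all $x,y$. There is a universal map from $TG$ to the $(\cat{Top},E)$-category of paths in $X(G)$, and it becomes a completion on applying $\Sing$. For discrete $G$ this is Lemma~\ref{cubes} in dimension one; the general case follows from Lemma~\ref{real} applied to $\Sing G$.

Put $Y'=|T^{\bullet+1}Y|$ and $X=|X(T^\bullet Y)|$. These simplicial spaces are good, since $\{\mathrm{id}\}\subset M$ is a closed cofibration. The map $Y'\to Y$ is an equivalence, and by Lemma~\ref{real} so is the map from $Y'$ to the paths in $X$. Replacing $Y'$ by the mapping path space of $Y'\to Y$, we may assume that this map is a trivial fibration on homs. We now have equivalences
\[D\lla D'\lra\Pi^s_1Y\lla\Pi^s_1Y'\lra\Pi^s_2X.\]
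The third is bijective on objects, surjective on $1$-cells, and a trivial Kan fibration on the simplicial sets of $2$-cells. These properties are stable under pullback, so we take $Z=D'\times_{\Pi^s_1Y}\Pi^s_1Y'$.
\end{proof}

\subsection{The top two dimensions}

In a Trimble $2$-groupoid $C$, any two composites of a string of $1$-cells are canonically isomorphic, so $C$ has an underlying bigroupoid. Its nerve $\cN C$ is a Kan complex whose fundamental bigroupoid is $C$ \cite{dus}. The functor $\cN$ preserves products, and there is a natural $2$-truncation map $\Sing X\to\cN\Pi_2X$. So $\cN$ induces a functor from Trimble $4$-groupoids to $\cW_2$, with a natural map $\Pi^s_2X\to\cN\Pi_4X$. The following lemma lets us return.

\begin{lemma}\label{graph}
To a map $\phi\colon Z\to\cN C$ from a Kan complex one can assign a Trimble $2$-groupoid $G(\phi)$ over $C$, functorially and preserving products, so that $G(\Sing X\to\cN\Pi_2X)\cong\Pi_2X$. If $\phi$ is injective on $\pi_2$ at every vertex, then $G(\phi)$ is biequivalent over $C$ to the fundamental bigroupoid of $Z$.
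\end{lemma}

\begin{proof}
The objects are the vertices of $Z$. A $1$-cell is a class of triples $(e,c,\xi)$, with $e$ an edge of $Z$ and $\xi\colon\phi e\Rightarrow c$ a $2$-cell of $C$. Here we identify $(e,c,\xi'\circ\phi h)$ with $(e',c,\xi')$ for each homotopy $h$ from $e$ to $e'$. A $2$-cell $[e,c,\xi]\Rightarrow[e',c',\xi']$ is a $2$-cell $\zeta\colon c\Rightarrow c'$ with $[e,c',\zeta\xi]=[e',c',\xi']$.

Given composable $1$-cells $[e_i,c_i,\xi_i]$ and $\beta\in E(k)$, choose a $k$-simplex of $Z$ with spine $e_1,\dots,e_k$, and let $e$ be its long edge. Its image in $\cN C$ determines a $2$-cell $\sigma\colon\phi e\Rightarrow\beta(\phi e_\bullet)$. We define the composite to be $[e,\beta(c_\bullet),\beta(\xi_\bullet)\circ\sigma]$. Any two fillers have homotopic long edges, compatibly with $\sigma$, so this is well defined. The operad laws follow by choosing one simplex for a whole string and using its faces for the partial composites. All operations on $2$-cells are inherited from $C$.

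This construction is functorial and preserves products. For $\Sing X$ every $\xi$ has the form $\phi h$, which gives the stated isomorphism. Finally, $e\mapsto[e,\phi e,1]$ is full and essentially surjective on hom-groupoids, and it is faithful when $\phi$ is injective on $\pi_2$.
\end{proof}

\begin{theorem}\label{positive}
Let $n\leq4$. For a Trimble $n$-groupoid $A$ there is a span of equivalences $A\leftarrow A'\to\Pi_nX$, functorial in $A$, whose first map is bijective on objects.
\end{theorem}

\begin{proof}
Let $n=4$. Proposition~\ref{deloop} gives a span $\cN A^\flat\leftarrow Z\to\Pi^s_2X$. The space $X$ is then $4$-truncated, so we obtain a map $Z\to\cN(A^\flat\times\Pi_4X)$ both of whose projections are equivalences.

We may assume that it is a Kan fibration on the simplicial sets of $2$-cells. For this, apply $\mathrm{Ex}^\infty$ to each of these maps, take the mapping path space, and pull back to the original target. This construction preserves products and receives a natural map from its input, so it takes place in $\cW_2$.

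Applying Lemma~\ref{graph} to each of these fibrations gives a Trimble $4$-groupoid $A''$ over $A^\flat\times\Pi_4X$, with the $0$- and $1$-cells of $Z$. The fibrations are injective on $\pi_2$, so both projections from $A''$ are equivalences. By Theorem~\ref{moore} we may take $A'=A''\times_{A^\flat}A^\natural$.

For $n<4$, the functors $\cat{Set}\rightleftarrows\cat{Cat}=\cV_1$ given by discrete categories and components induce an inclusion $\cV_n\to\cV_4$ and a truncation $\cV_4\to\cV_n$. Truncation takes $\Pi_4$ to $\Pi_n$ and preserves equivalences of groupoids. So we regard $A$ as a $4$-groupoid and truncate its span.
\end{proof}

\section{What non-monotone parameters give}\label{four}

In this section we construct two operations on $C=\Omega^3_xA$, and find relations that they satisfy in spaces. We then describe the examples in which the relations will fail.

\subsection{Commuting cells}

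Put $C^\flat=\Omega^3_xA^\flat$, a monoid in $\cV_{n-3}$. Let $\nu$ be as in (\ref{nu}). Choose a continuous $\chi\colon I\to I$ that vanishes at $0$ and $1$ and equals $1$ on $[1/3,2/3]$.

The cell $c\cdot_j\nu$ is the composite of $1,c,1$ with parameter $t\mapsto3t$. Let $i<j\leq3$, and let $q$ be a unary parameter in direction $i$ that splits, in direction $j$, into three equal parts $q^1,q^2,q^3$ which are cells. Interchange gives
\begin{equation}\label{middle}
(c\cdot_j\nu)\cdot_iq=(c\cdot_iq^2)\cdot_j\nu.
\end{equation}
Using this for $j=3$ and then $j=2$, we see that for each cell $a$ of $C$ the cell
\[\iota a=\big(a\cdot_1\nu\cdot_2\nu\cdot_3\nu,\ \chi(t_2)\chi(t_3)\big)\]
is $1/5$-thin. So $\iota$ is a strict functor $C\to C^\flat$.

In direction $2$ it is convenient to identify the interval with $[-\infty,\infty]$. Let $T_u(t)=t-u$, and let $\lambda\colon[-\infty,\infty]\to I$ rise linearly from $0$ to $1$ on $[-1/2,1/2]$. For $v\in[-1,1]$ and $\alpha\in M$ put
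\[a(v,\alpha)=\iota a\cdot_2\lambda\cdot_3\nu\cdot_2T_{v\chi(t_3)}\cdot_3\alpha.\]
This is a strict functor $\Pi_{n-3}([-1,1]\times M)\times C\to C^\flat$. Informally, it displaces $a$ by $v$ in direction $2$ and runs it in direction $3$ according to $\alpha$. Let $W\subset M^2$ be the closed set of pairs $(\alpha,\alpha')$ which, as paths in $I^2$, stay in the boundary.

\begin{lemma}\label{commute}
Let $(v,\alpha,v',\alpha')$ depend continuously on a point of a space $Z$. Suppose that at each point either $v'-v\geq1$ or $(\alpha,\alpha')\in W$. Then
\[a(v,\alpha)\,b(v',\alpha')=b(v',\alpha')\,a(v,\alpha)\]
as functors $\Pi_{n-3}Z\times C\times C\to C^\flat$.
\end{lemma}

\begin{proof}
By (\ref{middle}), the parameters $T_{\pm2(1-\chi)}$ act trivially on cells of the form $c\cdot_3\nu$. So we may replace $v\chi$ by $u=v\chi-2(1-\chi)$, and $v'\chi$ by $u'=v'\chi+2(1-\chi)$. By interchange,
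\[a(v,\alpha)=a'\cdot_2(\lambda T_{u\circ\alpha}),\qquad b(v',\alpha')=b'\cdot_2(\lambda T_{u'\circ\alpha'}),\]
where $a'=\iota a\cdot_3\nu\alpha$ and $b'=\iota b\cdot_3\nu\alpha'$. Now $u\leq v$ and $u'\geq v'$, while $u=-2$ and $u'=2$ at both ends of $I$. So either hypothesis gives $u'\circ\alpha'-u\circ\alpha\geq1$. The two parameters are therefore the components of a binary parameter $r$ in direction $2$. Our cells are $r(a',1)$ and $r(1,b')$, and by interchange both products equal $r(a',b')$.
\end{proof}

\subsection{Two operations}

Suppose that for each closed cell $e$ of a finite regular cell complex $Z$ we have a functor $\Pi_{n-3}(e)\times C^k\to C$, compatible with faces and natural in $(A,x)$. Applying $U$ and taking the colimit over cells gives a natural map
\[Z\times(UC)^k\lra UC.\]
If $C=\Pi_{n-3}Y$ and the functors come from a continuous map $Z\times Y^k\to Y$, we obtain the truncation of that map, by Proposition~\ref{U}.

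Let $J=[-1,1]\times I$, with coordinates $(v,\tau)$. Let $S$ be the $2$-sphere formed by gluing two copies $J^+,J^-$ along their boundaries. Let $g$ be the loop that runs once round $\partial I^2$ at constant speed, starting at $(0,0)$. The scaled loop $\tau g$ lies in $\partial I^2$ for $\tau=0$ and for $\tau=1$.

\begin{definition}
The binary operation $\theta$ is indexed by $S$. Put $v_a=v$ and $v_b=0$. Let the path $(\alpha_a,\alpha_b)$ consist of $\tau g$, then $\tau g$ again, then a fixed edge path from $(0,0)$ to $(1,1)$. Multiply $a(v_a,\alpha_a)$ and $b(v_b,\alpha_b)$, with $a$ first on $J^+$ and $b$ first on $J^-$, and forget lengths.

The ternary operation $\psi$ is indexed by $S\times S$, with coordinates $(v,\tau)$ and $(v',\tau')$. Put $(v_a,v_b,v_c)=(v,0,v')$. Let the path $(\alpha_a,\alpha_b,\alpha_c)$ consist of $\tau g$ in the $(a,b)$-plane, then $\tau'g$ in the $(c,b)$-plane, then a fixed edge path from $(0,0,0)$ to $(1,1,1)$. Multiply the three cells and forget lengths. The order of $a$ and $b$ is decided as before by the first copy of $S$, and that of $c$ and $b$ by the second.
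\end{definition}

By Lemma~\ref{commute} the factors $a$ and $b$ commute over each edge of $J$, and similarly for $c$ and $b$. The factors $a$ and $c$ always commute, as $(\alpha_a,\alpha_c)\in W$. So both operations are well defined.

On each cell, $\theta$ and $\psi$ are composites of Trimble's operations with continuously varying parameters. In a space they act by precomposition with maps from $S^3=I^3/\partial I^3$ to a wedge of copies of $S^3$. Unravelling the definitions, the component belonging to the input $i$ is
\begin{equation}\label{formula}
o_i(t)=\big[\nu(Lt_1-L_{<i}),\ \nu\lambda(t_2-v_i),\ \nu\nu\alpha_i(t_3)\big].
\end{equation}
Here $\ell_i=\chi\lambda(t_2-v_i)\cdot\chi\nu\alpha_i(t_3)$ is the length of that input, $L$ is the sum of all the lengths, and $L_{<i}$ is the sum over the preceding factors. Note that $\ell_i=1$ wherever $o_i$ is not the base point. If one input is ignored, we can scale its length down to $0$ in the formulae for the others. This is a homotopy, after which they do not depend on its place in the order.

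From now on homology has coefficients in $\FF=\mathbb Z/2$.

\begin{lemma}\label{spaces}
Let $X$ be a pointed space.
\begin{enumerate}
\item If $2\pi_5X=0$, then $\theta(-;a,b)\colon S\to\Omega^3X$ is null-homotopic for all $a,b\in\Omega^3X$.
\item For all $a,b,c\in\pi_1\Omega^3X$ we have $\psi_*([S\times S]\times a\times b\times c)=0$ in $H_7(\Omega^3X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{formula}), each operation is the concatenation in the coordinate $t_3$ of three maps, one for each part of the path. In the last part at most one length is non-zero at a time, so that map depends on the index only through $v$ and $v'$, which range over intervals. For $\theta$ the first two maps are equal. Its class is therefore divisible by $2$, which proves (1).

For $\psi$, the first map depends only on $a$, $b$ and the first copy of $S$. The second depends only on $c$, $b$ and the second copy. When $b$ is the base point, scaling its length to $0$ deforms each of them to a map that depends on $S$ only through $J$, and so kills every product with $[S]$. Now expand the class in (2) using the diagonal. Since $b$ is primitive in homology, in each term at least one of the first two maps receives the base point in place of $b$. So every term vanishes.
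\end{proof}

\subsection{Groupoids of matrices}\label{matrices}

For a pointed space $Z$ let $\FF[Z]$ be the free topological $\FF$-module on $Z$, with the base point as zero. We use the following facts \cite{mcc}. The functor $\FF[-]$ is continuous, and there are continuous bilinear maps $\FF[Z]\times\FF[Z']\to\FF[Z\wedge Z']$. The space $\FF[S^j]$ is a $K(\FF,j)$, with fundamental class represented by the inclusion of $S^j$. The map $\FF[D^3]\to\FF[S^3]$ is a fibration with fibre the subcomplex $\FF[S^2]$.

Fix $d\geq1$. The unary operations on $d$-cells act on based maps $S^d\to S^d$ by precomposition. Suppose we are given
\begin{itemize}
\item a set $N$ of such maps, containing the identity and stable under this action, with a topology making the action jointly continuous, and
\item a closed set $V\subset N^2$, stable under the diagonal action, that contains $(f\cdot p_i,f'\cdot p_j)$ whenever $p_i,p_j$ are distinct components of one parameter.
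\end{itemize}
Let $N_1=N_+$. For $k\geq2$ let $N_k$ be the quotient of $N^k$ that collapses the words having two adjacent letters $(f_i,f_{i+1})\in V$. Concatenation gives maps $N_k\wedge N_l\to N_{k+l}$. Let $Y$ be the topological group of upper unitriangular matrices of a fixed size, with $(i,j)$ entry in $\FF[N_{j-i}]$. For a parameter $p$ in any direction at most $d$, define
\begin{equation}\label{linear}
p(1+m_1,\dots,1+m_k)=1+\sum_im_i\cdot p_i,
\end{equation}
where $p_i$ acts on every letter.

\begin{lemma}
For $n>d$ there is a one-object $0$-strict Trimble $n$-groupoid $A_Y$ with $\Omega^{d+1}A_Y=\Pi_{n-d-1}Y$. Direction $1$ is given by matrix multiplication, and the next $d$ directions by (\ref{linear}).
\end{lemma}

\begin{proof}
A composite of the operations (\ref{linear}) has the same form, with the $p_i$ replaced by the components of the corresponding map $S^d\to\bigvee S^d$. The operad and interchange laws hold for those maps, so they hold in $Y$. The operations are continuous, so they also interchange with the operations of $\Pi_{n-d-1}Y$. This defines $G\in\cV_{n-1}$ with one cell in each dimension below $d$ and with $\Omega^dG=\Pi_{n-d-1}Y$.

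Each map $m\mapsto m\cdot p_i$ is multiplicative. For $i\neq j$ we have $(m\cdot p_i)(m'\cdot p_j)=0$, since the two letters at the junction form a pair in $V$. So (\ref{linear}) is a group homomorphism $Y^k\to Y$, and $G$ is a monoid in $\cV_{n-1}$. By the Eckmann--Hilton argument every direction induces the group law on $\pi_0Y$, so $A_Y$ is a groupoid.
\end{proof}

We write $E_{ij}$ for the elementary matrices.

\section{Failure of the comparison}\label{five}

We now violate the two relations of Lemma~\ref{spaces}, using matrices of size $3$ and $4$.

\subsection{Dimension five}

\begin{theorem}\label{based}
For every $n\geq5$ there is a one-object Trimble $n$-groupoid that is not joined to any $\Pi_nX$ by a zigzag of pointed equivalences.
\end{theorem}

\begin{proof}
Take $d=2$. Let $N$ consist of the maps $(y,z)\mapsto[f_z(y),\alpha(z)]$, where $\alpha\in M$ and $f\colon\alpha^{-1}(0,1)\to M$ is continuous. Such a map determines $(\alpha,f)$, by uniqueness of path lifting. Put $w(t)=t(1-t)$, and topologise $N$ by uniform convergence of $\alpha$ and of $w(\alpha(z))f_z(y)$.

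Let $V^+$ consist of the pairs $((\alpha,f),(\alpha',f'))$ with $f_z\prec f'_z$ for every $z$ at which both are defined. Let $V^-$ be the opposite relation, and put $V=V^+\cup V^-$. These sets are closed, and the conditions of Section~\ref{matrices} hold. Let $Y$ be the group of $3\times3$ matrices, and let $A=A_Y$.

As a space $Y$ is a topological $\FF$-module, so $\pi_5UA=\pi_2Y$ is killed by $2$. If $A$ were joined to some $\Pi_nX$ by pointed equivalences, then by naturality and Lemma~\ref{spaces} every $\theta(-;a,b)\colon S\to Y$ would be null-homotopic. Here we use $n-3\geq2$. We show that this fails for
\[a=1+\mathrm{id}\,E_{12},\qquad b=1+\mathrm{id}\,E_{23}.\]
Since $A$ is $0$-strict, forgetting lengths preserves products. So the $(1,3)$ entry of $\theta(-;a,b)$ is $0$ on $J^-$, and on $J^+$ it is the single word
\[o(v,\tau)=\big((\nu\nu\alpha_a,\nu\lambda T_v),\ (\nu\nu\alpha_b,\nu\lambda)\big)\in N^2.\]

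Define a continuous function on $N^2$ by
\[h=\iint w(\alpha(z))\,w(\alpha'(z))\,\big(f_z(y)-f'_z(y)\big)\,dy\,dz,\]
integrating over $I^2$. On $V^\pm$ we have $\pm h\geq0$, with equality exactly when $(\alpha,\alpha')\in W$. The homotopy class of a path in $\partial I^2$ is locally constant on $W$, and the paths $(\nu\nu\alpha_a,\nu\nu\alpha_b)$ for $\tau=0$ and $\tau=1$ lie in different classes. By Tietze's theorem there is a continuous $\omega\colon M^2\to\mathbb R$ that equals $1$ on the class for $\tau=1$, and $-1$ on the rest of $W$. Then $\zeta=(h,\omega)\colon N^2\to\mathbb R^2$ does not vanish on $V$. So
\[\frac{\zeta}{|\zeta|+\operatorname{dist}(-,V)}\]
defines a pointed map $N_2\to D^2/\partial D^2=S^2$.

The composite $\zeta\circ o$ equals $(0,-1)$ on the edge $\tau=0$ of $J$, and $(0,1)$ on the edge $\tau=1$. It has $h\geq0$ on the edge $v=-1$, and $h\leq0$ on the edge $v=1$. So it winds once round the origin, and $J/\partial J\to N_2\to S^2$ has degree $\pm1$. Hence $S\to Y\to\FF[N_2]\to\FF[S^2]$ is not null-homotopic.
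\end{proof}

\subsection{Dimension ten}

To remove the base point, we apply our operations to the homs of $A$ and then take a classifying space. Let $A$ be a $0$-strict $n$-groupoid with $n\geq4$, and let $G=A(x,x)$, pointed at $1_x$. The nerve $G^\bullet$ of this monoid is a simplicial pointed object of $\cV_{n-1}$. Put
\[\bX(A,x)=\colim_{[k]\in\Delta^{\mathrm{op}}}U\Omega^3(G^k).\]
This is the classifying space of the grouplike monoid $U\Omega^3G$. Since $\psi$ is natural and realisation preserves products, we obtain a map $\psi\colon S\times S\times\bX^3\to\bX$.

\begin{definition}
The pair $(A,x)$ is \demph{split} if $\psi_*([S\times S]\times a\times b\times c)=0$ in $H_7(\bX(A,x))$ for all $a,b,c\in\pi_1\bX(A,x)$.
\end{definition}

\begin{lemma}\label{split}
If a $0$-strict $n$-groupoid $A$ is joined to some $\Pi_nX$ by a zigzag of equivalences, then $(A,x)$ is split for every $x$.
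\end{lemma}

\begin{proof}
An equivalence $f$ of $0$-strict groupoids gives $\bX(A,x)\simeq\bX(A',fx)$, compatibly with $\psi$. Now let $u\colon x\to x'$ be a $1$-cell, and put $G'=A(x',x')$. The bar construction
\[[k]\longmapsto G^k\times A(x,x')\times G'^k\]
is a simplicial pointed object, with base point $(1,\dots,1,u,1,\dots,1)$. It projects to $G^\bullet$ and to $G'^\bullet$. Composition with $u$ gives pointed equivalences $G\to A(x,x')\leftarrow G'$. So $U\Omega^3_uA(x,x')$ is a torsor for each of the two monoids, and both projections become equivalences on applying $U\Omega^3$ and realising. They commute with $\psi$. Thus being split depends only on the component of $x$, and is invariant under zigzags of $0$-strict groupoids. By Theorem~\ref{moore}, applying $(-)^\flat$ turns any zigzag between $0$-strict groupoids into one of this kind.

We may assume that $X$ is connected. Let $H$ be its monoid of Moore loops. The equivalences of $E$-algebras $\Omega X\leftarrow H\times_R\tilde R\to H$ join $\Pi_nX$ to the one-object $0$-strict groupoid with hom $\Pi_{n-1}H$. For this groupoid, $\bX$ is the $(n-3)$-truncation of $\colim\Omega^3(H^\bullet)$. The natural map
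\[\colim\Omega^3(H^\bullet)\lra\Omega^3BH\]
commutes with $\psi$. It is an equivalence onto the identity component, as one sees by looping it. So the class vanishes by Lemma~\ref{spaces}.
\end{proof}

\begin{theorem}\label{unbased}
For every $n\geq10$ there is a Trimble $n$-groupoid that is not joined to any $\Pi_nX$ by a zigzag of equivalences.
\end{theorem}

\begin{proof}
Take $d=3$. Let $N$ be the space of all based maps $S^3\to S^3$ of degree one. Let $V$ consist of the pairs with disjoint supports, that is, such that at each point at least one of the two maps takes the base value. Let $Y$ be the group of $4\times4$ matrices. We show that $A_Y$ is not split.

Here $\bX$ is the $(n-3)$-truncation of $BY=\colim Y^\bullet$. As $n-3\geq7$, truncation does not change $H_7$, so we may work in $BY$. Take the loops given by
\[a=1+\mathrm{id}\,E_{12},\qquad b=1+\mathrm{id}\,E_{23},\qquad c=1+\mathrm{id}\,E_{34}.\]
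The operation $\psi$ acts on $Y$ as in (\ref{linear}), with the components $o_a,o_b,o_c$ of (\ref{formula}).

\medskip
\emph{Step 1: a linking class.} Write $P=\FF[D^3]$ and $K=\FF[S^2]$. The pointwise smash product gives a map
\[N^2\lra\Omega^3S^6\lra\Omega^3\FF[S^6]\simeq\FF[S^3]\]
that sends $V$ to $0$. The adjoint class is a cup product on the suspension $N^2_+\wedge S^3$, so it is zero. As $N$ has the homotopy type of a CW complex, the map is null-homotopic. It therefore lifts to $\phi\colon N^2\to P$, and $\phi(V)\subset K$. Suppose a sphere $S\to V$ extends to a ball $D^3\to N^2$. Then its image in $\pi_2K=\FF$ is the degree of the resulting map $(D^3/S)\wedge S^3\to S^6$.

We claim that $\phi(o_a,o_b)\colon S\times S\to K$ represents the generator of $H^2$ of the first factor. Scale the length of $c$ to $0$ and then move $\tau'$ to $0$. This homotopy stays in $V$ and removes the dependence on the second factor.

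To fill the remaining sphere, use (\ref{formula}) with $L_{<a}=r\ell_b$ and $L_{<b}=(1-r)\ell_a$, for $r\in I$. Over $\partial J$ we have $\ell_a\ell_b=0$, so there the maps do not depend on $r$, and we obtain a ball. Both $o_a(t)$ and $o_b(t)$ are the centre of the cube exactly when
\[\alpha_a(t_3)=\alpha_b(t_3)=\tfrac12,\qquad t_2=v=0,\qquad t_1=r=\tfrac12.\]
The first condition has one solution, with $\tau=1/2$ and $g$ at the corner $(1,1)$. Near this point $\ell_a=\ell_b=1$ and the map to $S^6$ is a local homeomorphism. So the degree is $\pm1$, which proves the claim. The same argument applies to $(o_c,o_b)$ and the second factor. Therefore
\begin{equation}\label{link}
\big(\phi(o_a,o_b),\phi(o_c,o_b)\big)_*[S\times S]\neq0\quad\text{in }H_4(K\times K).
\end{equation}

\medskip
\emph{Step 2: a map out of $BY$.} Write $\Delta^3=\{0\leq s_1\leq s_2\leq s_3\leq1\}$. Let $\Lambda$ be the quotient of $\Delta^3\times N^3$ that collapses the points with $s_1=0$, with $s_3=1$, or with $s_i=s_{i+1}$ and $(f_i,f_{i+1})\in V$ for some $i$.

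A point of $|Y^\bullet|$ is a sequence of matrices $y_1,\dots,y_k$ placed at increasing times in $I$. Expand the $(1,4)$ entry of $y_1\cdots y_k$ formally as a sum of words of three letters, and label each letter with the time of the matrix it came from. The identifications in $\Lambda$ match those in the realisation, so this defines a continuous map
\[\Psi\colon BY\lra|Y^\bullet|\lra\FF[\Lambda].\]
Our homology class is carried by $S\times S\times(S^1)^3$. At $(s_1,s_2,s_3)\in(S^1)^3$ it places $1+o_aE_{12}$, $1+o_bE_{23}$ and $1+o_cE_{34}$ at these three times. So $\Psi$ sends this point to $(s_1,s_2,s_3;o_a,o_b,o_c)$ if $s_1\leq s_2\leq s_3$, and to $0$ otherwise. The image of the class thus comes from the fundamental class of $(\Delta^3/\partial\Delta^3)\wedge(S\times S)_+$, mapped into $\Lambda\subset\FF[\Lambda]$.

\medskip
\emph{Step 3: the class is non-zero.} Let $\Lambda'$ be the quotient of $\Delta^3\times P\times P$ that collapses the points with $s_1=0$, with $s_3=1$, or with $s_i=s_{i+1}$ and the $i$th coordinate of $P\times P$ in $K$. The map $(f_1,f_2,f_3)\mapsto(\phi(f_1,f_2),\phi(f_3,f_2))$ induces $\Lambda\to\Lambda'$. The reduced cellular chains of $\Lambda'$ form the total complex of
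\[C_*(P^2)\lra C_*(P^2,K\times P)\oplus C_*(P^2,P\times K)\lra C_*(P^2,K\times P\cup P\times K),\]
with the three terms shifted by $3$, $2$ and $1$. This is a resolution of $C_*(K\times K)$. Hence
\[(\Delta^3/\partial\Delta^3)\wedge(K\times K)_+\lra\Lambda'\]
is a homology isomorphism. By (\ref{link}) our class is non-zero in $H_7(\Lambda')$, so it is detected by a pointed map $\Lambda'\to\FF[S^7]$. The composite from $\Lambda$ extends linearly to $\FF[\Lambda]$. So the class is non-zero in $H_7(BY)$, and Lemma~\ref{split} completes the proof.
\end{proof}

We collect our results in the main theorem.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item $n\leq4$.
\item Every Trimble $n$-groupoid $A$ admits a span of equivalences $A\leftarrow A'\to\Pi_nX$.
\item The functor $U$ is an equivalence from the homotopy theory of pointed Trimble $n$-groupoids to that of pointed $n$-types.
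\end{enumerate}
Without base points, $U$ is an equivalence for $n\leq4$. For $n\geq10$ it is not even injective on equivalence classes of $n$-groupoids.
\end{theorem}

\begin{proof}
By Proposition~\ref{U}, $U\Pi_n$ is the identity on $n$-types. Let $n\leq4$. Theorem~\ref{positive} gives (2), and a natural equivalence $A\simeq\Pi_nX$ which respects any chosen object. Applying $U$ identifies the $n$-type of $X$ with $UA$, so $A\simeq\Pi_nUA$ naturally. This proves (3) and its unpointed version.

Let $n\geq5$ and take $A$ as in Theorem~\ref{based}. A span as in (2) becomes pointed once we choose an object of $A'$, so (2) fails. Also $A$ and $\Pi_nUA$ have the same pointed homotopy type, so (3) fails. The last statement follows in the same way from Theorem~\ref{unbased}.
\end{proof}

\end{document}
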